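# Exact relaxation law of a long-range interacting system with stochastic collisions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stochastic collisions are expected to cut short the life of quasistationary states in systems with long-range interactions. We study the model introduced by Gupta and Mukamel to test this expectation: the Hamiltonian Mean-Field model, interrupted at rate $\alpha$ by sweeps of conservative three-particle collisions. We work directly with the $N$-particle dynamics, at any fixed $\alpha>0$ and any energy at which a homogeneous Maxwellian exists below the critical point. We prove that a water-bag state reaches equilibrium at time $\ln N/2\lambda(\alpha)$, with Gaussian fluctuations of order $\sqrt{\ln N}$. Here $\lambda(\alpha)$ is an explicit Lyapunov exponent. No initial configuration is asymptotically slower. The exponent is strictly decreasing in $\alpha$ and has a positive limit as $\alpha\to0$. The logarithmic growth with $N$ proposed earlier is thus established, while the proposed prefactor $1/\alpha$ is shown to be incorrect.

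## 1. Introduction

Systems with long-range interactions can remain far from equilibrium for times that diverge with the number of particles [1]. These quasistationary states (QSS) are most often studied in the Hamiltonian Mean-Field (HMF) model [2],

$$H=\sum_{j=1}^N\frac{p_j^2}{2}+\frac N2\left(1-|m|^2\right),\qquad m=\frac1N\sum_{j=1}^N e^{i\theta_j}.$$

Its equations of motion are

$$\dot\theta_j=p_j,\qquad \dot p_j=\mathrm{Im}\,(m e^{-i\theta_j}).\tag{1}$$

The equilibrium state is magnetized below the energy per particle $\epsilon_c=3/4$, which corresponds to the temperature $T_c=1/2$. For $7/12<\epsilon<3/4$, simulations show that a homogeneous water-bag state nevertheless stays unmagnetized for a time of order $N^\delta$, with $\delta\simeq1.7$ at $\epsilon=0.69$ [3].

Gupta and Mukamel [4, 5] asked whether QSS survive noise that conserves energy and momentum. They added sweeps of three-particle collisions at rate $\alpha$ and showed, to first order in $\alpha$, that the homogeneous Maxwellian is an unstable solution of an associated Boltzmann equation. From a scaling argument and simulations they proposed the relaxation time

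$$t_{\rm rel}\sim\frac{\ln N}{\alpha}\,\mathsf s(\alpha N^\delta),\qquad \mathsf s(x)\to\text{constant as }x\to\infty.\tag{2}$$

This form is restated in the later review [6]. For a system coupled to a heat bath, Chavanis, Baldovin and Orlandini [7] computed the time at which the infinite system loses its Vlasov stability.

Rigorous results on related logarithmic time scales are also available. Following the linear analysis of [8], Han-Kwan and Nguyen [9] constructed configurations of the deterministic system that leave an unstable homogeneous state in a time $O(\ln N)$. Bakhtin [10] obtained the law of the escape time from the unmagnetized state of the Curie–Weiss model. We know of no proof of (2), and of no determination of its prefactor.

In this paper we prove that, for every fixed $\alpha>0$,

$$t_{\rm rel}=\frac{\ln N}{2\lambda}+\sigma\sqrt{\frac{\ln N}{2\lambda^3}}\;Z_N,\tag{3}$$

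where $Z_N$ converges in law to a standard Gaussian and $\lambda,\sigma$ are explicit. The proof follows the $N$ particles from the initial fluctuations, through nonlinear saturation, to the Gibbs state. It rests on the fact that a sweep acts on all particles at once. The dynamics therefore stays random as $N\to\infty$, and the magnetization grows as a product of independent random factors.

Section 2 defines the model and states the results. Section 3 proves them, treating first the infinite system and then the finite one. Section 4 compares them with the Boltzmann equation and with (2), and Section 5 concludes. Two technical estimates are proved in the appendices.

## 2. The HMF model with three-particle collisions

### 2.1 The model

We use the dynamics defined and simulated in [5]. Let $t_0<t_1<\cdots$ be the points of a Poisson process of rate $\alpha$. Between these times the system follows (1). We call these intervals *flights*, and write $\tau_n=t_{n+1}-t_n$ for their durations. The symbol $\tau$ denotes a generic exponential variable of rate $\alpha$.

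At each $t_n$ a *sweep* of $N^3$ successive collisions takes place. In a collision, a uniformly chosen triple of particles receives new momenta. These are uniformly distributed on the circle on which the momentum and kinetic energy of the triple are unchanged. The angles are not affected. The state at $t_n$ means the state after the sweep.

Throughout, $\alpha>0$ and $1/2<\epsilon<3/4$ are fixed, and $T=2\epsilon-1\in(0,T_c)$. In the water-bag state all angles and momenta are independent. The angles are uniform on the circle, and the momenta are uniform on $[-\sqrt{3T},\sqrt{3T}]$.

The dynamics and $|m|$ are Galilean invariant, so we work in the frame where $\sum p_j=0$. The quantity $T_N=N^{-1}\sum p_j^2-|m|^2$ is conserved. We assume

$$|T_N-T|\le L_0N^{-1/2}\tag{4}$$

for a constant $L_0$. For the water-bag, this holds with probability arbitrarily close to one if $L_0$ is large.

We use the following notation.

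- $f^N(t)$ and $\rho^N(t)$ are the empirical distributions of $(\theta_j,p_j)$ and of $\theta_j$.
- $W$ is the Wasserstein distance with cost $|\Delta\theta|+|\Delta p|$, or $|\Delta\theta|$ on the circle.
- $\mathcal P$ is the compact space of probability measures on the circle, and $\rho_u$ is the uniform measure.
- $m(\rho)=\int e^{i\theta}d\rho$.
- $M_T$ is the centered Gaussian of variance $T$.

The locally Maxwellian state with angular distribution $\rho$ and energy $\epsilon$ is

$$\Gamma[\rho]=\rho\otimes M_{T+|m(\rho)|^2}.$$

It satisfies $W(\Gamma[\rho],\Gamma[\rho'])\le2W(\rho,\rho')$.

### 2.2 Deterministic dynamics: background

During a flight, $f^N$ is a measure solution of the Vlasov equation

$$\partial_tf+p\,\partial_\theta f+\mathrm{Im}(me^{-i\theta})\,\partial_pf=0 .$$

This equation conserves $\int p^2df-|m|^2$ and $\int f\ln f$. Any two solutions obey Dobrushin's estimate [11],

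$$W(f_t,f'_t)\le e^{2t}\,W(f_0,f'_0).\tag{5}$$

The state $\Gamma[\rho]$ is stationary when

$$\rho\propto\exp\frac{\mathrm{Re}(me^{-i\theta})}{T+|m|^2},\qquad m=m(\rho).\tag{6}$$

One solution is $\rho_u$. For $m\ne0$, put $x=|m|/(T+|m|^2)$ and $b=I_1/I_0$, the ratio of modified Bessel functions. Then (6) reads $|m|=b(x)$ and $T=b(x)/x-b(x)^2$.

The function $b$ is increasing. The function $b(x)/x=\sum_k2/(x^2+j_k^2)$, where $j_k$ are the positive zeros of $J_0$, decreases from $1/2$ to $0$. So there is exactly one nonzero value $|m|=m_{\rm eq}$. The corresponding solutions form a circle $\mathcal E\subset\mathcal P$, and $\mathcal G=\Gamma[\mathcal E]$ is the set of Gibbs states.

The homogeneous Maxwellian $\Gamma[\rho_u]$ is linearly unstable [5, 8]. Put

$$g(t)=e^{-Tt^2/2},\qquad K(t)=\tfrac12\,t\,g(t).$$

The growth rate $\Omega_0$ is then the unique positive root of $\int_0^\infty K(t)e^{-\Omega_0t}dt=1$.

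### 2.3 Simple considerations

A sweep restores a Maxwellian momentum distribution and leaves the angles as they were. Each flight therefore starts from a state close to some $\Gamma[\rho]$. In the linear approximation around $\rho_u$, a flight of duration $t$ multiplies $m$ by $G(t)$, where

$$G(t)=g(t)+\int_0^tK(t-t')\,G(t')\,dt'.\tag{7}$$

The initial magnetization is of order $N^{-1/2}$. This suggests that relaxation occurs at

$$t^*=\min\{t_n:\ S_n\ge\tfrac12\ln N\},\qquad S_n=\sum_{j<n}\ln G(\tau_j).$$

The drift and the variance per unit time of this random walk are

$$\lambda(\alpha)=\alpha^2\int_0^\infty e^{-\alpha t}\ln G(t)\,dt,\qquad \sigma^2=\alpha\,\mathbb E\big[(\ln G(\tau)-\lambda\tau)^2\big].\tag{8}$$

The theorems below make this picture exact.

### 2.4 Results

**Theorem 1 (growth rate).** *We have $\sigma>0$ and $0<\lambda(\alpha)<\Omega_0$, and $\lambda$ is strictly decreasing in $\alpha$. Moreover,*

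$$\lambda=\Omega_0+\alpha\ln a+o(\alpha)\quad(\alpha\to0),\qquad \lambda=\frac{T_c-T}{\alpha}+O(\alpha^{-2})\quad(\alpha\to\infty),$$

*where $a=2T(1-2T)/(1-2T-2\Omega_0^2)\in(0,1)$.*

Let $\Phi$ be the standard normal distribution function, and set

$$t_N(x)=\frac{\ln N}{2\lambda}+x\,\sigma\sqrt{\frac{\ln N}{2\lambda^3}}.$$

**Theorem 2 (relaxation of the water-bag).** *Start from the water-bag state.*

*(a) For every $\eta>0$ there is $L$ such that, for all large $N$, with probability at least $1-\eta$,*

$$|m(t)|\le\eta\quad\text{for }t\le t^*-L,$$

$$W(f^N(t),\mathcal G)\le\eta\quad\text{for }t^*+L\le t\le t^*+(\ln N)^{3/4}.$$

*(b) Let $t_{\rm rel}$ be the first time at which $|m|$ reaches $c\,m_{\rm eq}$, for any fixed $c\in(0,1)$. For every real $x$, as $N\to\infty$,*

$$\mathbb P\big(t_{\rm rel}\le t_N(x)\big)\to\Phi(x),\qquad \mathbb E\,|m(t_N(x))|\to m_{\rm eq}\,\Phi(x).$$

By (a), the sweep times alone determine the relaxation time of each history, up to an error of order one.

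**Theorem 3 (no initial state is slower).** *Let $t_{\rm eq}$ be the first time at which $W(f^N,\mathcal G)\le\eta$, for a fixed $\eta>0$. Then*

$$\limsup_{N\to\infty}\ \sup\ \mathbb P\big(t_{\rm eq}>t_N(x)\big)\le1-\Phi(x),$$

*where the supremum is over all initial configurations with zero total momentum that satisfy (4).*

For $\eta<m_{\rm eq}$ the water-bag attains this bound, by Theorem 2.

## 3. Relaxation under stochastic dynamics

### 3.1 Analysis of the growth rate

We prove Theorem 1 by giving $G$ a probabilistic meaning. Let $\mathcal N_t$ count the renewals up to time $t$ of a renewal process whose waiting times have survival function $g$. Put $\mu=T_c/T>1$. Since $K=-\mu g'$, conditioning on the first renewal shows that the solution of (7) is

$$G(t)=\mathbb E\,\mu^{\mathcal N_t}.$$

Hence $G$ is increasing, and $G(t)>1$ for $t>0$.

Given the renewal process up to time $t'$, with current age $y>0$, the wait for the next renewal has survival function $g(y+\cdot)/g(y)$. This is strictly smaller than $g$, so the next renewal comes stochastically earlier than in a fresh process. This is the "new better than used" argument of reliability theory [12]. It gives

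$$G(t'+t)>G(t')\,G(t)\qquad(t,t'>0).\tag{9}$$

Let $\hat g=\int_0^\infty g\,e^{-\Omega_0t}dt$. Integration by parts and the definition of $\Omega_0$ give

$$\Omega_0\hat g=1-2T,\qquad \int_0^\infty tK\,e^{-\Omega_0t}dt=\frac{\hat g-2\Omega_0}{2T}.$$

By the key renewal theorem [13], $G(t)e^{-\Omega_0t}\to2T\hat g/(\hat g-2\Omega_0)=a$.

The inequality $a<1$ is equivalent to $\hat g^2>2$. This holds because $g(t)g(t')>g(t+t')$, so that $\hat g^2>\int_0^\infty t\,g\,e^{-\Omega_0t}dt=2$. Applying (9) to $G(nt)$ and letting $n\to\infty$ also gives $G(t)<e^{\Omega_0t}$. Thus $0<\lambda<\Omega_0$.

By the law of large numbers, $\lambda=\lim S_n/t_n$. We may increase $\alpha$ by superposing an independent Poisson process. This subdivides a positive fraction of the flights, and by (9) each subdivision strictly lowers the sum of the $\ln G$. So $\lambda$ is strictly decreasing.

The function $\ln G(t)-\Omega_0t$ is bounded and tends to $\ln a$, which gives the expansion at small $\alpha$. From (7), $\ln G(t)=(T_c-T)t^2/2+O(t^3)$, and this bound is uniform in $t\ge0$. This gives the expansion at large $\alpha$. It also shows that $\ln G$ is not linear, so $\sigma>0$. ∎

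### 3.2 Magnetization in an infinite system

Let $f_t$ be the Vlasov solution started from $\Gamma[\rho]$, and let $\Psi_t\rho$ be its angular marginal. By (5), $\Psi$ is continuous. The infinite system is the Markov chain

$$\rho_{n+1}=\Psi_{\tau_n}\rho_n,$$

which we call the *mean-field chain*. It is a constant-energy analogue of randomized and nonlinear Hamiltonian Monte Carlo [14, 15].

With $\mathcal H$ denoting relative entropy, define

$$s(\rho)=-\mathcal H(\rho\,|\,\rho_u)+\tfrac12\ln\big(T+|m(\rho)|^2\big),\qquad D(\rho,t)=\mathcal H\big(f_t\,|\,\Gamma[\Psi_t\rho]\big).$$

The entropy $s$ is upper semicontinuous and bounded above. The entropy production $D\ge0$ is lower semicontinuous. Write $s_u=s(\rho_u)$, $s_{\max}=\max s$ and $\mathcal S=\mathcal E\cup\{\rho_u\}$.

**Lemma 1.**

*(i) If $s(\rho)>-\infty$, then $s(\Psi_t\rho)=s(\rho)+D(\rho,t)$.*

*(ii) If $\rho\notin\mathcal S$, then $D(\rho,t)>0$ for all but countably many $t$.*

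*(iii) The function $s(\Psi_t\rho)$ is finite and continuous on $\mathcal P\times[1,2]$.*

*(iv) The maximizers of $s$ are exactly the points of $\mathcal E$.*

*Proof.* (i) Expand the relative entropy and use the two conservation laws of Section 2.2.

(ii) Otherwise the closed set $\{t:D(\rho,t)=0\}$ contains one of its accumulation points, say $t'$. For smooth $\varphi$, the flux $\int p\,\varphi(\theta)\,df_t$ is $C^1$ in $t$ and vanishes on that set. Its derivative therefore vanishes at $t'$. With $\rho'=\Psi_{t'}\rho$ and $m=m(\rho')$, this says

$$\int\big[(T+|m|^2)\,\varphi'+\mathrm{Im}(me^{-i\theta})\,\varphi\big]\,d\rho'=0 .$$

So $\rho'$ satisfies (6), and $f_{t'}=\Gamma[\rho']$ is stationary. Uniqueness backward in time gives $\rho=\rho'\in\mathcal S$, a contradiction.

(iii) Lift the angle to $\mathbb R$. Along a characteristic, $J=\partial\theta(t)/\partial p(0)$ satisfies

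$$\ddot J=-\mathrm{Re}(me^{-i\theta})\,J,\qquad J(0)=0,\quad\dot J(0)=1.$$

Since $|m|\le1$, Sturm comparison gives $J\ge\sin t>0$ for $0<t<\pi$. Thus $p(0)\mapsto\theta(t)$ is a diffeomorphism of $\mathbb R$. Call its inverse $P(\theta_0,\cdot)$. The density of $\Psi_t\rho$ at $\theta$ is

$$\int\rho(d\theta_0)\sum_{l\in\mathbb Z}\frac{M_{T+|m(\rho)|^2}\big(P(\theta_0,\theta+2\pi l)\big)}{J},$$

with $J$ evaluated on the corresponding characteristic. The sum converges uniformly because $|\theta(t)-\theta_0-p(0)t|\le t^2/2$. The functions $P$ and $J$ depend continuously on the field $m(\cdot)$, which depends continuously on $\rho$ by (5). The density is therefore jointly continuous in $(\rho,t,\theta)$, and (iii) follows.

(iv) By (i) and (ii), every maximizer lies in $\mathcal S$. For $\rho=(1+2x\cos\theta)\rho_u$ we have $s(\rho)-s_u=(\mu-1)x^2+o(x^2)$, so $\rho_u$ is not a maximizer. Rotation invariance completes the proof. ∎

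**Proposition 1.** *From any $\rho_0$, almost surely $W(\rho_n,\mathcal S)\to0$. If $s(\rho_0)\ge s_u$ and $\rho_0\neq\rho_u$, then almost surely $s(\rho_n)\to s_{\max}$.*

*Proof.* By (iii), $s$ is finite after the first flight with duration in $[1,2]$. From then on, by (i), the total entropy production is bounded. Hence $\bar D(\rho_n)\to0$ almost surely, where $\bar D(\rho)=\mathbb E\min\{1,D(\rho,\tau)\}$.

The function $\bar D$ is lower semicontinuous by Fatou's lemma, and it is positive outside $\mathcal S$ by (ii). So all limit points of $(\rho_n)$ lie in $\mathcal S$.

Under the further hypotheses, $s(\rho_1)>s_u$ almost surely, by (i), (ii) and (iv). Upper semicontinuity then excludes $\rho_u$ as a limit point, so $W(\rho_n,\mathcal E)\to0$. Applying (iii) along the infinitely many flights with duration in $[1,2]$ gives $s(\rho_n)\to s_{\max}$. ∎

We also need the following stability property.

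**(S)** For every $\eta>0$ there is $\eta_1>0$ with this property: once $s(\rho_n)>s_{\max}-\eta_1$, the phase-space distribution of the infinite system stays within $\eta$ of $\mathcal G$ at all later times.

Indeed, by (i), at all later times the angular marginal has $s>s_{\max}-\eta_1$, and $D<\eta_1$. The first inequality places the marginal near $\mathcal E$, by (iv) and compactness. The second places $f_t$ near $\Gamma[\Psi_t\rho]$, by Pinsker's inequality and the bound $\int p^2df_t\le T+1$.

### 3.3 Magnetization in a finite system: growth

Two lemmas connect the finite system with the preceding analysis. They are proved in Appendices A and B.

**Lemma 2.** *At any sweep given by a stopping time, start the infinite system from $\Gamma[\rho^N]$, using the same subsequent flight durations. The supremum of its distance $W$ from $f^N(t)$, over a time interval of length $3(\ln N)^{3/4}$, tends to zero in probability. The convergence is uniform in the starting configuration.*

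Write $m_n=m(t_n)$ and $w_n=W(\rho^N(t_n),\rho_u)$. Note that $|m_n|\le w_n$.

**Lemma 3.** *There are a constant $C\ge1$, a function $\kappa(\tau)\in[0,1)$, and random variables $\nu_n\ge N^{-1/2}$ and $\zeta_n\in\mathbb C$ with the following properties. Set $\Lambda_n=Ce^{C\tau_n}\ge G(\tau_n)$. Then $N^{-1/2}|\zeta_n|\le\Lambda_n\nu_n$, and*

$$\sup_{t_n\le t\le t_{n+1}}|m(t)|\le\Lambda_n(|m_n|+\nu_n),\tag{10}$$

$$\big|m_{n+1}-G(\tau_n)m_n-N^{-1/2}\zeta_n\big|\le\Lambda_n(|m_n|+\nu_n)(w_n+\nu_n),\tag{11}$$

$$w_{n+1}\le\kappa(\tau_n)\,w_n+\Lambda_n(|m_n|+\nu_n).\tag{12}$$

*Conditionally on all flight durations and on the history before sweep $n$, the mean of $\nu_n$ is at most $C(1+\tau_n)N^{-1/2}$. Under the same conditioning, if $w_n\to0$, then $\zeta_n$ converges in law to a centered circular complex Gaussian of variance $v(\tau_n)>0$.*

In this subsection and the next, we take any sequence of configurations just before the sweep at $t_0$ that satisfies

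**(H)** condition (4) holds, and $w_0\to0$ as $N\to\infty$.

Since the sequence is arbitrary, the conclusions may be applied conditionally to random configurations. Define the predicted amplitude and its passage index at a level $d>0$ by

$$A_0=\max\{|m_0|,N^{-1/2}\},\qquad A_n=A_0e^{S_n},\qquad n(d)=\min\{n:A_n\ge d\}.$$

**Proposition 2.** *Assume (H). For every $\eta>0$ there are $L$ and $d_0\in(0,1)$ such that the following holds for each fixed $d\le d_0$ and all large $N$. With probability at least $1-\eta$,*

$$\sup_{t_0\le t\le t_{n(d)}}|m(t)|\le Ld,\qquad w_{n(d)}\le Ld,\qquad A_{n(d)}\le Ld,\qquad |m_{n(d)}|\ge d/L.$$

*Proof.* The variable $\Lambda_n$ need not have a finite mean, so we use fractional moments. Fix $\beta\in(0,1)$ with $2\beta C<\alpha$.

*Step 1: two sums.* Put

$$y_n=\frac{\Lambda_n\nu_n}{A_n},\qquad M=2+\sum_{n\ge0}y_n,$$

$$B_n=w_0\prod_{j<n}\kappa(\tau_j)+\sum_{j\le n}\Lambda_jA_j,\qquad Q=\sum_{n<n(d)}\Lambda_nB_n.$$

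Lemma 3 and Jensen's inequality give $\mathbb E\,y_n^\beta\le C'\,[\mathbb E\,G(\tau)^{-\beta}]^n$. Hence $M$ is bounded in probability, and $\sum_{n\ge J}y_n\to0$ in probability as $J\to\infty$. Both statements are uniform in $N$.

We claim that

$$\mathbb E\,Q^\beta\le C'(w_0^\beta+d^\beta).\tag{13}$$

We use subadditivity of $x\mapsto x^\beta$. The terms containing $w_0$ form a geometric series with ratio $\mathbb E\,\kappa^\beta<1$.

For the other terms, with $j\le n$, use $\mathbf 1_{A_n<d}\le\mathbf 1_{A_j<d}\,(d/A_n)^{\beta/2}$. With $q=\mathbb E\,G^{-\beta/2}<1$, independence of the flight durations gives

$$\mathbb E\big[\Lambda_n^\beta\Lambda_j^\beta A_j^\beta\,\mathbf 1_{A_n<d}\big]\le C'd^\beta q^{\,n-j}\,\mathbb E\big[(A_j/d)^{\beta/2}\,\mathbf 1_{A_j<d}\big].$$

Sum over $n$ and then over $j$. The last sum is bounded, because the expected number of points of the renewal sequence $(S_j)$ in any unit interval is bounded. This proves (13).

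*Step 2: upper bounds.* Let $X_n=m_n/A_n$, so that $|X_0|\le1$, and let $c_N=N^{-1/2}/A_0\le1$. By (11),

$$X_{n+1}=X_n+c_Ne^{-S_{n+1}}\zeta_n+r_n.\tag{14}$$

The middle term has modulus at most $y_n$, and $|r_n|\le\Lambda_n(|m_n|+\nu_n)(w_n+\nu_n)/A_n$.

Suppose that $|X_j|\le M$ for all $j\le n$. Then $|m_j|+\nu_j\le2MA_j$, and (12) gives $w_n+\nu_n\le2MB_n$. Therefore $|r_n|\le4M^2\Lambda_nB_n$.

On the event $4M^2Q\le1$, induction now shows that $|X_n|\le M$ for all $n\le n(d)$, and that

$$\sum_{n<n(d)}|r_n|\le4M^2Q.$$

On this event, the first three quantities in the proposition are at most $3MQ$, by (10), (12) and $G(\tau_n)\le\Lambda_n$. Their bounds follow from (13).

*Step 3: lower bound.* Fix $J\geq1$ and condition on the flight durations. By (12), $w_j\to0$ in probability for each $j<J$. Applying Lemma 3 successively, $\sum_{j<J}e^{-S_{j+1}}\zeta_j$ converges in law to a circular Gaussian $Z$. Its variance is at least $V=v(\tau_0)/G(\tau_0)^2>0$, and the convergence is uniform over discs.

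Either $c_N=1$ or $|X_0|=1$. For $x\le1/2$, bounding the Gaussian density gives

$$\mathbb P(|X_0+c_NZ|\le x)\le x^2/V\quad\text{in the first case},$$

and the bound $2x^2$ in the second.

Since $n(d)\to\infty$ in probability, (14) yields, for $x\le1/6$,

$$\limsup_N\mathbb P(|X_{n(d)}|\le x)\le\mathbb E\min\{1,9x^2(2+V^{-1})\}+\sup_N\mathbb P\Big(\sum_{j\ge J}y_j>x\Big)+\limsup_N\mathbb P(4M^2Q>x).$$

Choose $x$ small, then $J$ large, then $d_0$ small. Each term is then as small as we wish. Finally, $|m_{n(d)}|\ge d\,|X_{n(d)}|$. ∎

### 3.4 Magnetization in a finite system: saturation

It remains to exclude a return to the homogeneous state. The empirical measure has entropy $-\infty$, so Proposition 1 cannot be applied to it directly. We obtain the entropy bound we need from an earlier stage of the growth.

For fixed $d'<d$, both $n(d)-n(d')$ and $t_{n(d)}-t_{n(d')}$ are bounded in probability. This is because $n(d')$ is a stopping time, after which $S$ has to advance by at most $\ln(d/d')$.

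**Proposition 3.** *Assume (H). For every $\eta>0$ there is $L'$ such that, for all large $N$, with probability at least $1-\eta$,*

$$W(f^N(t),\mathcal G)\le\eta\qquad\text{for }t_{n(1)}+L'\le t\le t_{n(1)}+2(\ln N)^{3/4}.$$

*Proof.* It suffices to prove this with a fixed multiple of $\eta$ in place of $\eta$. Take $\eta_1$ from (S), and $L$ and $d=d_0$ from Proposition 2.

*Step 1: an open set that leads to equilibrium.* Consider the mean-field chain started from $\rho$. Let $\pi_k(\rho)$ be the probability that one of its first $k$ flights has duration in $[1,2]$ and ends with $s>s_{\max}-\eta_1$. By Lemma 1(iii) and Fatou's lemma, $\pi_k$ is lower semicontinuous.

For $h\ge0$, define the compact sets

$$\mathcal K_h=\{\rho:\ s(\rho)\ge s_u-h,\ |m(\rho)|\ge d/2L\}.$$

By Proposition 1, $\pi_k\uparrow1$ on $\mathcal K_0$. By compactness, there is $k$ such that the open set $U=\{\pi_k>1-\eta\}$ contains $\mathcal K_0$. Since $\mathcal K_h\downarrow\mathcal K_0$ as $h\downarrow 0$, the set $U$ contains a neighbourhood of $\mathcal K_h$ for some $h>0$.

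*Step 2: the finite system enters $U$.* Choose $l$ so that the following holds with probability at least $1-\eta$: all of $l$ consecutive flights are shorter than $l$, and one of them has duration in $[1,2]$.

Take $d'<d$, and start a mean-field chain from $\rho^N(t_{n(d')})$. By Proposition 2, with probability at least $1-\eta$, it starts within $Ld'$ of $\rho_u$, and $A_{n(d')}\le Ld'$. On these two events, for $d'$ small enough, two things hold:

- The next $l$ flights end before the index $n(d)$, because they multiply $A$ by at most $e^{\Omega_0l^2}$.
- After these flights the chain has $s\ge s_u-h$. This follows from Lemma 1(i) and (iii), the continuity of $\Psi$, and $\Psi_t\rho_u=\rho_u$.

So the chain has $s\ge s_u-h$ at the index $n(d)$. By Lemma 2, it is then within $o(1)$ of $\rho^N(t_{n(d)})$. By Proposition 2, the latter has $|m|\ge d/L$ with probability at least $1-\eta$. Hence $\rho^N(t_{n(d)})\in U$ with probability at least $1-3\eta-o(1)$.

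*Step 3: conclusion.* Start a new mean-field chain from $\rho^N(t_{n(d)})\in U$. With probability at least $1-\eta$, it reaches $s>s_{\max}-\eta_1$ within $k$ flights. By (S), it stays within $\eta$ of $\mathcal G$ from then on. Lemma 2 transfers this to $f^N$. The duration of $k$ flights and the difference $t_{n(1)}-t_{n(d)}\ge0$ are bounded in probability, which completes the proof. ∎

### 3.5 The relaxation time

*Proof of Theorem 2.* Before the first sweep, the freely streaming angles $\theta_j(0)+p_j(0)t$ are independent and uniform in the original frame. Their magnetization has mean square $1/N$, and its time derivative has mean square $T/N$. Its supremum on $[0,t_0]$ is therefore $O(N^{-1/2})$ in probability.

The Gronwall bound (B.3) and the sampling bound (B.1) then show that $\sup_{t\le t_0}|m(t)|$ and $w_0$ are $O(N^{-1/2})$ in probability. So (H) holds on events of probability arbitrarily close to one.

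Moreover, $\sqrt N A_0\ge1$ is bounded in probability. Hence so is $t_{n(d)}-t^*$, for each fixed $d$. Propositions 2 and 3 give (a).

For (b), let $t^*=t_{n^*}$. The random walk $S_n-\lambda(t_n-t_0)$ has centered independent steps of variance $\sigma^2/\alpha$. The law of large numbers gives $n^*/\ln N\to\alpha/2\lambda$. The overshoot $S_{n^*}-\frac12\ln N$ is $o(\sqrt{\ln N})$, because the steps have finite variance. Anscombe's central limit theorem for randomly indexed sums [16] now gives

$$\frac{\frac12\ln N-\lambda t^*}{\sigma\sqrt{\ln N/2\lambda}}\ \Longrightarrow\ \text{a standard Gaussian}.\tag{15}$$

By (a), $t_{\rm rel}-t^*$ is bounded in probability, which proves the first limit in (b). By (a) and (15),

$$\mathbb E|m(t)|=m_{\rm eq}\,\mathbb P(t^*\le t)+o(1)\quad\text{uniformly for }t\le t_N(x).\tag{16}$$

This proves the second limit. ∎

*Proof of Theorem 3.* Fix $h>0$. Consider the probability that the mean-field chain comes to a distance less than $h$ from $\mathcal S$ within $k$ steps. It is lower semicontinuous in the starting point, and it increases to one with $k$ by Proposition 1. By compactness, there is $k(h)$ for which it exceeds $1-h$ for every starting point. By Lemma 2, the same holds for the finite system at large $N$, with $2h$ in place of $h$.

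Let $h=h_N\to0$ sufficiently slowly. With probability tending to one, $\rho^N$ is then within $2h_N$ of $\mathcal S$ at a sweep that occurs by time $o(\sqrt{\ln N})$. There are two cases at the first such sweep.

If $\rho^N$ is near $\mathcal E$, then $f^N$ is within $o(1)$ of $\mathcal G$ by Lemma 2, and $t_{\rm eq}$ has been reached.

Otherwise (H) holds, and we restart the clock at that sweep. Since $A_0\ge N^{-1/2}$, Proposition 3 bounds the remaining time by a copy of $t^*-t_0$ plus a term bounded in probability. The claim follows from (15). ∎

## 4. Comparison with the Boltzmann equation and the scaling form

### 4.1 The scaling form

At fixed $\alpha$, (2) predicts that $t_{\rm rel}/\ln N$ tends to a constant times $1/\alpha$. Theorem 2 shows that the limit is $1/2\lambda(\alpha)$. By (16), the same limit holds if $t_{\rm rel}$ is read off the sample-averaged magnetization curve.

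By Theorem 1, this limit *increases* with $\alpha$. It tends to $1/2\Omega_0$ as $\alpha\to0$, and grows as $\alpha/2(T_c-T)$ at large $\alpha$. So (2) does not describe the limit $N\to\infty$. The first sweep is enough to destroy the water-bag. The later sweeps erase the momentum perturbation built up by the instability, and by (9) each of them slows the growth.

We add a heuristic remark, which is not part of the theorems. The magnetization curves of the three-particle model in [5] have $N=500$ and $\alpha\le10^{-2}$, so $\alpha\ln N\ll1$. In that range the time spent waiting for the first few sweeps, of order $1/\alpha$, should dominate. This would account for the observed $1/\alpha$ dependence.

### 4.2 The Boltzmann equation

A Boltzmann equation describes collisions that occur at independent times, and its growth rate need not equal $\lambda$. Near the critical point, $\Omega_0\simeq(1-2T)/\sqrt\pi$. Theorem 1 then gives, to first order in $\alpha$,

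$$\lambda\simeq\Omega_0\Big[1-\frac{\pi-2}{\sqrt\pi}\,\alpha\Big].$$

The correction reported in [5] for the Boltzmann equation has the opposite sign.

The instability of the Boltzmann equation itself can be extended from small $\alpha$ to all $\alpha$. The eigenvalue problem of [5] for the first Fourier mode has the form

$$(z+ip+\mathcal L)\,\phi=\frac{ip}{2T}\,\langle1,\phi\rangle\qquad\text{in }L^2(M_T).$$

The collision operator $\mathcal L$ is bounded, self-adjoint and nonnegative. It is real, commutes with $p\to-p$, and satisfies $\mathcal L1=0$.

The function $\phi=1-z(z+ip+\mathcal L)^{-1}1$ solves this problem exactly when

$$z\,\big\langle1,(z+ip+\mathcal L)^{-1}1\big\rangle=1-2T .$$

For $z>0$ the left side is real and continuous, and it tends to $1$ as $z\to\infty$. The kernel of $ip+\mathcal L$ is trivial: if $(ip+\mathcal L)\phi=0$, then $\langle\phi,\mathcal L\phi\rangle=0$, so $\mathcal L\phi=0$ and $p\phi=0$. By the mean ergodic theorem, the left side therefore tends to $0$ as $z\downarrow0$. A growing mode thus exists for every $\alpha$ whenever $T<T_c$.

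## 5. Concluding remarks

We have determined the relaxation law of the HMF model with sweeps of three-particle collisions, at every fixed collision rate. The water-bag reaches the Gibbs state when a product of independent amplification factors reaches $\sqrt N$. This gives the leading time $\ln N/2\lambda(\alpha)$, the Gaussian fluctuations, and the shape of the averaged magnetization curve. The same time bounds the relaxation from every initial configuration at the same energy. In particular, no QSS with an algebraic lifetime exists at any fixed $\alpha>0$.

Three questions are left open. We have not treated rates $\alpha$ that vanish with $N$, so the crossover to the deterministic lifetime is not addressed. We have followed the system in equilibrium only for a time $(\ln N)^{3/4}$, which covers the window of fluctuations. Finally, the Monte Carlo variant of [5] would require its own version of the mixing estimate in Appendix A.

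## Appendix A. The effect of a sweep

We first show that a sweep randomizes the momenta on the sphere fixed by the conservation laws. The coupling is of the kind used for binary collisions by Rousset [17], Hauray [18], and Pillai and Smith [19].

Let $N\ge4$. Let $x,y$ be unit vectors in $\mathbb R^N$ with zero coordinate sum, and put $c=x\cdot y$. For a given triple, let $\Pi$ be the orthogonal projection onto the plane of zero-sum vectors supported on that triple.

Use the same triple for both vectors. Replace $\Pi x$ by $|\Pi x|\,e$ and $\Pi y$ by $|\Pi y|\,e$, where $e$ is a common uniform unit vector in the plane. Each vector then undergoes a collision, and $c$ increases by

$$|\Pi x||\Pi y|-\Pi x\cdot\Pi y\ \ge\ \tfrac12\big[|\Pi x|^2|\Pi y|^2-(\Pi x\cdot\Pi y)^2\big]=\tfrac16\Delta^2 .$$

Here $\Delta$ is the $3\times3$ minor, on that triple, of the matrix with columns $\mathbf 1,x,y$. The Cauchy–Binet formula gives $\sum\Delta^2=N(1-c^2)$, where the sum is over all triples. The mean increase of $c$ is therefore at least $(1-c^2)/N^2$.

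If $c\ge0$ initially, it remains so. After $N^3$ collisions,

$$\mathbb E|x-y|^2=2\,\mathbb E(1-c)\le2e^{-N}.$$

A general pair is handled through a third point orthogonal to both.

The uniform measure on the sphere is invariant under collisions. So, conditionally on the past, the momenta $p_j'$ after a sweep can be coupled to

$$p_j=u(\gamma_j-\bar\gamma),\qquad u=\frac{\sqrt{T_N+|m|^2}}{\varsigma},\tag{A.1}$$

where the $\gamma_j$ are independent standard Gaussians with sample mean $\bar\gamma$ and sample variance $\varsigma^2$. The coupling error $\chi=N^{-1}\sum|p_j'-p_j|$ satisfies $\mathbb E\chi\le Ce^{-N/2}$.

*Proof of Lemma 2.* We first show that, conditionally on the past,

$$\mathbb E\,W\big(f^N(t_n),\Gamma[\rho^N(t_n)]\big)\le CN^{-1/7}.\tag{A.2}$$

By (A.1) and (4), replacing the momenta by $\sqrt{T+|m|^2}\,\gamma_j$ costs $O(N^{-1/2})$. The particles are then independent, and their mean empirical measure is $\Gamma[\rho^N]$.

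Cut the region $|p|\le1/h$ into $O(h^{-3})$ cells of side at most $h$. Consider a 1-Lipschitz test function that vanishes at the origin. The discretization and the Gaussian tails cost $O(h)$. By the Cauchy–Schwarz inequality, the fluctuations of the cell masses cost $O(h^{-1}h^{-3/2}N^{-1/2})$. Both bounds are uniform in the test function. Taking $h=N^{-1/7}$ gives (A.2).

By (5) and the Lipschitz bound on $\Gamma$, a flight followed by a sweep multiplies the distance between the two systems by at most $2e^{2\tau_n}$. It also adds an error controlled by (A.2). With probability tending to one, the interval in Lemma 2 contains at most $(\ln N)^{4/5}$ sweeps. The total amplification is then $N^{o(1)}$, which proves the lemma. ∎

## Appendix B. Proof of Lemma 3

Condition on the past and on the flight durations. Put the sweep at time $0$ and drop the index $n$. Thus $\theta_j$, $\rho$, $m$ and $w$ denote initial values, and $\tau$ is the duration of the flight. The symbol $\Lambda$ stands for $Ce^{C\tau}$, with $C$ increasing from line to line.

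**The noise.** For $k=0,1,2$, let $\hat\rho_k=\int e^{ik\theta}d\rho$, and define $Y_k$ and $Z_k$ by

$$Y_k(x)=\frac1N\sum_je^{ik\theta_j+ix\gamma_j}=\hat\rho_k\,e^{-x^2/2}+N^{-1/2}Z_k(x).$$

Note that $|\hat\rho_2|\le2w$. The processes $Z_k,Z_k',Z_k''$ have bounded second moments. The Sobolev inequality therefore gives $\mathbb E\|Z\|\le C(1+\tau)$, where

$$\|Z\|=\max_k\sup_{0\le x\le4\tau}\big(|Z_k(x)|+|Z_k'(x)|\big).$$

Let $\omega$ be the distance $W$ between the empirical measure of the points $\theta_j+\sqrt T\gamma_j\tau$ and its mean. For independent points on the circle, $W$ is bounded by the $L^1$ distance between distribution functions. Each value of the empirical distribution function has variance at most $1/N$. Hence

$$\mathbb E\,\omega\le CN^{-1/2}.\tag{B.1}$$

Set

$$\nu=N^{-1/2}(1+\|Z\|)+|\bar\gamma|+|\varsigma-1|+|T_N-T|+\sqrt\chi+\omega .$$

This variable has the required mean.

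If $\nu$ exceeds a small fixed constant, (10)–(12) hold trivially for large $C$. We may therefore assume that $\nu$ is small. Then $u\le2$ and $|u-\sqrt T|\le C(|m|^2+\nu)$.

By (5), using the momenta (A.1) instead of the true ones changes $m(t)$ and $w(t)$ by at most $e^{2\tau}\chi\le\Lambda\nu^2$. This error is allowed in all three inequalities, so we use (A.1).

**Free streaming.** Let

$$U_k(t)=\frac1N\sum_je^{ik\theta_j+ip_jt}=e^{-iu\bar\gamma t}\,Y_k(ut).$$

On $[0,4\tau]$, both $|Y_k|$ and $|Y_k'|$ are at most $|\hat\rho_k|+\nu$. For $t\le2\tau$ it follows that $|U_1|\le|m|+\nu$, that $|U_2|\le2w+\nu$, and that

$$\begin{aligned}U_0(t)&=g(t)+O\big(\Lambda(w+\nu)\big),\\ U_1(t)&=m\,g(t)+N^{-1/2}Z_1(\sqrt T\,t)+O\big(\Lambda(|m|+\nu)(w+\nu)\big).\end{aligned}\tag{B.2}$$

**The interaction.** By (1), $\theta_j(t)=\theta_j+p_jt+\xi_j(t)$, where

$$\xi_j(t)=\int_0^t(t-t')\,\mathrm{Im}\big(m(t')e^{-i\theta_j(t')}\big)\,dt'.$$

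Hence $|m(t)|\le|U_1(t)|+\int_0^t(t-t')|m(t')|\,dt'$. Gronwall's inequality gives

$$m_*:=\sup_{[0,\tau]}|m(t)|\le\cosh\tau\,\sup_{[0,\tau]}|U_1|,\qquad|\xi_j|\le\tfrac12m_*\tau^2.\tag{B.3}$$

This proves (10).

Expanding $e^{i\theta_j(t)}$ to first order in $\xi_j$ gives

$$m(t)=U_1(t)+\frac12\int_0^t(t-t')\Big[m(t')\,U_0(t-t')-\overline{m(t')}\,U_2(t+t')\Big]dt'+O(\tau^4m_*^2).$$

By (B.2), (B.3) and $|m|\le w$, this becomes

$$m(t)=m\,g(t)+N^{-1/2}Z_1(\sqrt T\,t)+\int_0^tK(t-t')\,m(t')\,dt'+O\big(\Lambda(|m|+\nu)(w+\nu)\big).$$

The resolvent $R=K+K*K+\cdots$ satisfies $0\le R(t)\le e^t$, because $K(t)\le t/2$. Solving the last equation and comparing with (7) gives (11), with

$$\zeta=\frac1{\sqrt N}\sum_je^{i\theta_j}\big[\psi(\gamma_j)-\mathbb E\psi\big],\qquad \psi(\gamma)=e^{i\sqrt T\gamma\tau}+\int_0^\tau R(\tau-t)\,e^{i\sqrt T\gamma t}\,dt.$$

This expression also shows that $|\zeta|\le\Lambda\|Z\|\le\sqrt N\Lambda\nu$.

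The function $\psi$ is bounded and continuous. It is not constant, since its second term vanishes as $\gamma\to\infty$ while its first term oscillates. Thus $\mathbb E|\zeta|^2=v(\tau):=\mathbb E|\psi-\mathbb E\psi|^2>0$, and $|\mathbb E\,\zeta^2|\le|\hat\rho_2|\,v(\tau)\le2w\,v(\tau)$. Lindeberg's theorem gives the circular Gaussian limit when $w\to0$.

**The distance from uniformity.** The average over $j$ of $|\theta_j(\tau)-\theta_j-\sqrt T\gamma_j\tau|$ is at most $\Lambda(|m|+\nu)$. The mean empirical measure of the points $\theta_j+\sqrt T\gamma_j\tau$ is the convolution of $\rho$ with a heat kernel on the circle.

This kernel dominates $(1-\kappa(\tau))\rho_u$ for some $\kappa(\tau)<1$. The convolution is therefore within $\kappa(\tau)w$ of $\rho_u$. Adding the sampling error $\omega\le\nu$ gives (12). ∎

## References

[1] A. Campa, T. Dauxois and S. Ruffo, Phys. Rep. **480**, 57 (2009).

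[2] M. Antoni and S. Ruffo, Phys. Rev. E **52**, 2361 (1995).

[3] Y. Y. Yamaguchi, J. Barré, F. Bouchet, T. Dauxois and S. Ruffo, Physica A **337**, 36 (2004).

[4] S. Gupta and D. Mukamel, Phys. Rev. Lett. **105**, 040602 (2010).

[5] S. Gupta and D. Mukamel, *Relaxation dynamics of stochastic long-range interacting systems*, arXiv:1007.0759.

[6] S. Gupta and S. Ruffo, *The world of long-range interactions: A bird's eye view*, arXiv:1703.09689.

[7] P.-H. Chavanis, F. Baldovin and E. Orlandini, *Noise-induced dynamical phase transitions in long-range systems*, arXiv:1009.5603.

[8] K. Jain, F. Bouchet and D. Mukamel, *Relaxation times of unstable states in systems with long range interactions*, arXiv:0709.1361.

[9] D. Han-Kwan and T. T. Nguyen, *Instabilities in the mean field limit*, arXiv:1601.03266.

[10] Y. Bakhtin, *Decision making times in mean-field dynamic Ising model*, arXiv:1005.4964.

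[11] R. L. Dobrushin, Funct. Anal. Appl. **13**, 115 (1979).

[12] R. E. Barlow and F. Proschan, *Statistical Theory of Reliability and Life Testing* (Holt, Rinehart and Winston, 1975).

[13] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II (Wiley, 1971), Ch. XI.

[14] N. Bou-Rabee and J. M. Sanz-Serna, *Randomized Hamiltonian Monte Carlo*, arXiv:1511.09382.

[15] N. Bou-Rabee and K. Schuh, *Nonlinear Hamiltonian Monte Carlo & its particle approximation*, arXiv:2308.11491.

[16] A. Gut, *Stopped Random Walks*, 2nd ed. (Springer, 2009).

[17] M. Rousset, *A N-uniform quantitative Tanaka's theorem for the conservative Kac's N-particle system with Maxwell molecules*, arXiv:1407.1965.

[18] M. Hauray, *Uniform contractivity in Wasserstein metric for the original 1D Kac's model*, arXiv:1512.01986.

[19] N. S. Pillai and A. Smith, *Kac's walk on n-sphere mixes in n log n steps*, arXiv:1507.08554.
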